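# SHARP TOTAL VARIATION LIMIT THEOREMS FOR THE CONDITIONED FRACTIONAL BROWNIAN QUEUE

Claude

*Autonomous unpublished manuscript*

A stationary fluid queue driven by fractional Brownian motion is conditioned to hold more than $b$ units of work at time zero. Awad and Glynn found the weak limit of the workload on the time scale $b^{2-1/H}$ for Hurst parameters $1/2<H<(\sqrt{17}-1)/4$. We prove that the limit holds for every $0<H<1$, and that it holds in total variation. For $H\ne1/2$ we find the exact order of the error: $b^{-2(1-H)^2/H}$ if $H>1/2$, and $b^{-2(1-H)}$ if $H<1/2$. For these $H$, the approximation is valid on a growing time window if and only if the window has length $o(b^{1/(2-H)})$. An explicit correction of the drift extends it to every window of length $o(b)$. The fixed-window error bound also holds for the law of the entire clump of exceedances in the busy cycle, and for every moment of its size.

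**1. Introduction.** The queue with fractional Brownian motion (fBM) input, introduced by Norros [14], is the standard Gaussian model of a buffer that receives self-similar traffic. The tail of its stationary workload is known exactly to first order (Hüsler and Piterbarg [9]). That tail tells us how often delays are long, but not how long delays are grouped in time. For this one needs the law of the workload path around an instant at which it is high.

Awad and Glynn [2] studied this conditional law. They rescaled time by $b^{2-1/H}$ and the excess over $b$ by $b^{2H-1}$, and proved weak convergence to an fBM with drift $-\kappa_1|t|^{2H}$ and an exponential starting point. They deduced a limit law for the time spent above $b$ during the busy cycle. Their argument requires $1/2<H<(\sqrt{17}-1)/4\approx0.78$, and they conjectured that the upper restriction is unnecessary.

The closest other work uses the double-sum method. Piterbarg [16] obtained the asymptotics of the maximum workload over an interval, Dębicki and Kosiński [5] treated the minimum, and Dębicki and Liu [6] considered more general Gaussian inputs. For all $0<H<1$, Dębicki, Hashorva, Liu and Michna [4] found the limit law of the sojourn above $b$ in a deterministic interval, given an exceedance in that interval. Dębicki, Hashorva and Liu [3], Theorem 3.1, found the conditional limit of one sojourn given another, for two intervals on the scale $b^{2-1/H}$. The same drifted fBM appears in their constants, so its appearance for all $H$ is to be expected. These results are first-order limits for particular functionals. They give neither total variation convergence of the path nor a rate. Total variation approximations of conditioned Gaussian fields are known in other settings; see Liu and Xu [12] for exponential integrals of smooth fields.

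Theorem 1 below proves the conjecture of [2], includes $H\le1/2$, and replaces weak convergence by convergence in total variation. For $H\neq 1/2$ it also determines the order of the error and the largest window on which the limit describes the queue. Theorem 2 covers the whole busy cycle and unbounded functionals.

We take from [2] the idea of conditioning on the input near the most likely start of the busy period, which makes the input near the origin Gaussian. Here the conditioning interval has length of order $b$, and the conditional mean is controlled through its moments rather than path by path. The only result we import from extreme value theory is the tail estimate of [9]. The sharp rate comes from a cancellation of first-order errors, which follows from two exact identities for the age of the busy period (Theorem 4). The second identity is a rate conservation law in the spirit of Miyazawa [13]. Its proof combines an interpolation of Slepian's type [17] with Gaussian integration by parts for a supremum, as used for example by Nourdin and Viens [15]. Decreusefond and Üstünel [7] applied such calculus to workload processes.

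**2. Model and main results.** Fix $0<H<1$ and $\mu,\theta>0$. Let $Z$ be a standard two-sided fBM, that is, a continuous centered Gaussian process with covariance

$$R(s,t)=\tfrac12\big(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\big).$$

The netput, the stationary workload and the rescaled workload are

$$X(t)=\theta Z(t)-\mu t,\qquad W(t)=X(t)-\inf_{s\le t}X(s),\qquad Y^b(t)=b^{1-2H}\big(W(tb^{2-1/H})-b\big).$$

Write $\mathrm P_b=\mathrm P(\,\cdot\mid W(0)>b)$, with expectation $\mathrm E_b$. The limit process of [2] is

$$Y(t)=Y(0)-\kappa_1|t|^{2H}+\theta Z(t),\qquad \kappa_2=\frac{\mu^{2H}(1-H)^{2H-1}}{\theta^2H^{2H}},\qquad \kappa_1=\frac{\theta^2\kappa_2}{2},\tag{1}$$

where $\kappa_2Y(0)$ is a standard exponential variable independent of $Z$. Put

$$t^*=\frac{bH}{\mu(1-H)},\qquad \varepsilon=\frac{b^{2-1/H}}{t^*}=\frac{\mu(1-H)}{H}\,b^{-(1-H)/H},\qquad \beta=\min(H,1-H).$$

Thus $\varepsilon$ is the ratio of the local time scale to the typical time $t^*$ that the queue takes to climb to $b$.

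The total variation distance between two laws is the supremum of the differences of the probabilities they give to a Borel set. Let $\Delta(b,T)$ be this distance, on $C[-T,T]$, between the $\mathrm P_b$-law of $Y^b$ and the law of $Y$. Let $\widetilde\Delta(b,T)$ be the same distance with $Y$ replaced by $Y+g_b$, where

$$g_b(t)=\kappa_1\varepsilon^{-2H}\big((1+\varepsilon t)^{2H}-1-2H\varepsilon t\big),\qquad |t|\le1/\varepsilon .$$

The letters $C,c$ denote positive constants that depend only on $H,\mu,\theta$ and may change from line to line; $C_n$ may also depend on $n$. We write $\Phi$ for the standard normal distribution function, and $\asymp$ for a ratio bounded away from $0$ and $\infty$.

THEOREM 1. *Let $0<H<1$.*

(a) *For all large $b$ and all $T\ge1$,*
$$\Delta(b,T)\le C\big(\varepsilon^{2H}T^{2H}+\varepsilon^{2-2H}T^{2-H}\big).$$
*In particular, $(Y^b\mid W(0)>b)\Longrightarrow Y$ in $C(-\infty,\infty)$ with the topology of locally uniform convergence.*

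(b) *If $H\ne1/2$ and $T>0$ is fixed, then as $b\to\infty$,*
$$\Delta(b,T)\asymp\varepsilon^{2\beta}\asymp\begin{cases}b^{-2(1-H)^2/H},&H>1/2,\\ b^{-2(1-H)},&H<1/2.\end{cases}$$

(c) *If $H\ne1/2$ and $\varepsilon^{2-2H}T_b^{2-H}\to\lambda\in[0,\infty]$, then*
$$\Delta(b,T_b)\to2\Phi(\kappa_3\lambda)-1 .$$
*Here $\kappa_3=\frac14\theta\kappa_2H|2H-1|\,[s^2]_1$, and $[s^2]_1\in(0,\infty)$ is the Cameron–Martin norm of $s\mapsto s^2$ for standard fBM on $[-1,1]$.*

(d) *For all large $b$ and $1\le T\le1/\varepsilon$, we have $\widetilde\Delta(b,T)\le C(\varepsilon T)^{2\beta}$.*

In the original time units the window has half-length $Tb^{2-1/H}$. Part (c) says that the distance tends to $0$ when this length is $o(b^{1/(2-H)})$, and to $1$ when it is of larger order than $b^{1/(2-H)}$. Part (d) shows that the breakdown is caused by the drift alone. Once $g_b$ is added, the approximation holds on every window of length $o(b)$. When $H=1/2$, the function $g_b$ vanishes and we claim no lower bound.

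We turn to the clump of long delays. Let $\tau_L=\sup\{t\le0:W(t)=0\}$ and $\tau_R=\inf\{t\ge0:W(t)=0\}$ be the ends of the current busy cycle. The *clump* is the continuous function

$$\mathcal C^b(t)=Y^b(t)^+\,\mathbf 1\{\tau_L<tb^{2-1/H}<\tau_R\},$$

which records the times and heights of all exceedances in the cycle. For continuous $y$, put $\operatorname{rad}(y)=\sup\{|t|:y(t)\ne0\}$, with $\sup\emptyset=0$.

THEOREM 2. *Let $0<H<1$ and $n\ge0$. For all large $b$, and every Borel function $F$ on $C(-\infty,\infty)$ with $|F|\le(1+\operatorname{rad})^n$,*
$$|\mathrm E_bF(\mathcal C^b)-\mathrm EF(Y^+)|\le C_n\varepsilon^{2\beta}.$$

This strengthens Corollary 2 of [2] as follows. Let

$$V^b=\int_{\tau_L}^{\tau_R}\mathbf 1\{W(t)>b\}\,dt,\qquad V=\int_{-\infty}^{\infty}\mathbf 1\{Y(t)>0\}\,dt .$$

COROLLARY 3. *Let $0<H<1$. The total variation distance between the $\mathrm P_b$-law of $b^{1/H-2}V^b$ and the law of $V$ is $O(\varepsilon^{2\beta})$. For every $n\ge1$, $\mathrm EV^n<\infty$ and*
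$$\mathrm E_b(V^b)^n=b^{n(2-1/H)}\big(\mathrm EV^n+O(\varepsilon^{2\beta})\big).$$

PROOF. The Lebesgue measure of $\{y>0\}$ is at most $2\operatorname{rad}(y)$. It equals $b^{1/H-2}V^b$ for $y=\mathcal C^b$ and $V$ for $y=Y^+$. Apply Theorem 2 to indicator functions and to powers of this functional. The moments are finite by Lemma 2 below. □

The sharp rate depends on the following identities, which hold at every level. Note that $|\tau_L|$ is the age of the busy period at time $0$.

THEOREM 4. *For every $0<H<1$,*
$$\mathrm E\big(|\tau_L|\ \big|\ W(0)\big)=\frac{H\,W(0)}{\mu(1-H)}\quad\text{a.s.},\tag{2}$$
*and, as measures on $(0,\infty)$,*
$$H\theta^2\,\mathrm E\big(|\tau_L|^{2H-1};\,W(0)\in dx\big)=\mu\,\mathrm P(W(0)>x)\,dx .\tag{3}$$

For $H=1/2$, identity (3) gives the classical exponential law with rate $2\mu/\theta^2$.

**3. Proofs.** We first collect some standard Gaussian facts (see Janson [10]). Let $B$ be a standard two-sided fBM. For $I\subset\mathbb R$, let $\mathcal H_I$ be the closed linear span of $\{B(t):t\in I\}$ in $L^2(\mathrm P)$. Write $\|\cdot\|$ for its norm and $\Pi_I$ for the orthogonal projection onto it. With $K\in\mathcal H_{\mathbb R}$ we always associate the function $k(t)=\mathrm E(KB(t))$, and likewise $k_j$ with $K_j$. The variables $K$ and $\Pi_IK$ have the same associated function on $I$. The Cameron–Martin formula states that, for Borel $F\geq 0$,

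$$\mathrm EF(B+k)=\mathrm E\big(F(B)e^{K-\|K\|^2/2}\big).\tag{4}$$

For a function $f$ on $[-\delta,\delta]$, put $[f]_\delta=\inf\{\|K\|:k=f\text{ on }[-\delta,\delta]\}$. Then $[k]_\delta=\|\Pi_{[-\delta,\delta]}K\|$, and self-similarity gives $[f]_\delta=\delta^{-H}[f(\delta\,\cdot)]_1$. If $D=[f]_\delta<\infty$, then by (4) the laws of $B+f$ and $B$ on $C[-\delta,\delta]$ are at total variation distance $2\Phi(D/2)-1$. By Cauchy–Schwarz they also satisfy

$$|\mathrm P(B+f\in A)-\mathrm P(B\in A)|\le(e^{D^2}-1)^{1/2}\,\mathrm P(B\in A)^{1/2}.\tag{5}$$

Finally, a continuous Gaussian process on an interval, all of whose increments have positive variance, almost surely does not attain its supremum at two points (Kim and Pollard [11], Lemma 2.6). All maximizers below are therefore a.s. unique.

The proof of Theorem 1 is divided into steps. It uses Theorem 4 and Lemmas 1 and 3, which appear afterwards and do not depend on it. Throughout, $b$ is large. Table 1 lists the recurring notation.

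PROOF OF THEOREM 1.

*Step* 1. *Normalization.* The process $B(s)=-(t^*)^{-H}Z(-t^*s)$ is a standard fBM. Put

$$u=\frac{b}{(1-H)\theta(t^*)^H}=\theta\kappa_2\varepsilon^{-H},\qquad U(t)=B(t)-u(1-H+Ht),\qquad M=\sup_{t\ge0}U(t),$$

and let $\tau$ be the maximizer. Let $w(s)=(W(t^*s)-b)/(\theta(t^*)^H)$. Since $\mu t^*/(\theta(t^*)^H)=Hu$, we have

$$w(0)=M,\qquad |\tau_L|=t^*\tau,\qquad Y^b(t)=\theta\varepsilon^{-H}w(\varepsilon t),\qquad \kappa_2Y^b(0)=uM .$$

On $[\tau_L,\tau_R]$ we have $W=W(0)+X$, so $w(s)=M-B(-s)-Hus$ whenever $t^*s$ lies in this interval. Define

$$B^\circ(s)=B(s)-uR(s,1),\qquad q(s)=\tfrac12\big((1+s)^{2H}-1-2Hs\big).$$

Then

$$w(s)=M-B^\circ(-s)-\tfrac u2|s|^{2H}+uq(s),\qquad |s|\le1,\quad t^*s\in[\tau_L,\tau_R].\tag{6}$$

Let $p(u)=\mathrm P(M>0)=\mathrm P(W(0)>b)$. Hüsler and Piterbarg [9], Corollary 2, proved for all $0<H<1$ that $p(u)$ is asymptotic to a positive constant times $u^{1/H-1}(1-\Phi(u))$. We need only

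$$p(u)\asymp u^{1/H-2}e^{-u^2/2},\qquad u\to\infty.\tag{7}$$

Call a family of events *negligible* if, for some $c>0$, their $\mathrm P$-probabilities are at most $e^{-(1/2+c)u^2}$ for large $u$. Suppose that each moment of a random variable grows at most polynomially in $u$. By Hölder's inequality with a large exponent and (7), its integral over a negligible event is $O(e^{-cu^2}p(u))$. We use this repeatedly. It applies to $M^+$, $\tau$ and $\tau^{-1}\mathbf 1\{M>0\}$, by the remark after Lemma 3.

Fix a small $\delta_0\in(0,1/4]$ with $H\delta_0\le(1-H)/2$; it will be decreased finitely many times. Suppose that $M>0$ and that the busy cycle has an end $t^*s$ with $|s|\le\delta_0$. Then $w(s)=-(1-H)u$, so $B(-s)\ge(1-H)u/2$. By (22), this event is negligible if $\delta_0$ is small. Hence, on $\{M>0\}$ and outside a negligible event, the busy cycle contains $[-\delta_0t^*,\delta_0t^*]$.

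*Step* 2. *Linear perturbations and localization.* We claim that, for $|x|+|y|\le H(1-H)u/2$,

$$\mathrm P\Big(\sup_{t\ge0}\,[U(t)+y(t-1)]>x\Big)\le Cp(u)\,e^{-ux+C(x^2+y^2)}.\tag{8}$$

The event says that $B$ crosses the line with intercept $(1-H)u+x+y$ and slope $Hu-y$. By self-similarity its probability is $p(u')$, where

$$u'=\Big(u+\frac{x+y}{1-H}\Big)^{1-H}\Big(u-\frac yH\Big)^H=u+x+O\Big(\frac{x^2+y^2}{u}\Big).$$

Since $u/2\le u'\le2u$ and $u'^2=u^2+2ux+O(x^2+y^2)$, (8) follows from (7).

Let $J=[1/2,3/2]$. If $M>x$, $|\tau-1|\ge z$ and $y\ge0$, then $\sup_t[U(t)\pm y(t-1)]>x+yz$ for one of the two signs. Hence (8) has three consequences.

- Taking $x=0$, $z=1/2$ and $y=cu$ with $c$ small shows that $\{M>0,\tau\notin J\}$ is negligible.
- Taking $y=1$ gives $\mathrm P_b(M>x,|\tau-1|\ge z)\le Ce^{-ux-uz}$ for $x,z\in[0,1]$.
- Taking $y=0$ gives $\mathrm P_b(M>x)\le Ce^{-ux/2}$ for $0\le x\le cu$. In particular, $\{M>cu\}$ is negligible.

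Integrating these bounds, we obtain

$$\mathrm E_b(uM)^n\le C_n,\qquad \mathrm E_b\big((\tau-1)^2;\ \tau\in J,\ uM>L\big)\le Ce^{-L}u^{-2}\quad(0\le L\le u).\tag{9}$$

Let $M_J=\max_JU$, attained at $\tau_J$, and put $\zeta=uM_J$. Let $\mathrm P_J=\mathrm P(\,\cdot\mid M_J>0)$, with expectation $\mathrm E_J$ and $L^n$ norm $\|\cdot\|_n$. Outside the negligible event $\{M>0,\tau\notin J\}$, the events $\{M>0\}$ and $\{M_J>0\}$ coincide, and $(M,\tau)=(M_J,\tau_J)$ on them. We may therefore pass between $(\mathrm P_b,M,\tau)$ and $(\mathrm P_J,M_J,\tau_J)$ at a cost of $O(e^{-cu^2})$. In particular, $\|\zeta\|_n\le C_n$.

*Step* 3. *The mean overshoot and the mean age.* In the present units, Theorem 4 gives

$$\mathrm E(\tau\mid M)=1+\frac{M}{(1-H)u},\qquad \mathrm E(\tau^{2H-1};\,uM\in dx)=\mathrm P(uM>x)\,dx\quad(x>0).\tag{10}$$

For $\tau\in J$ we have $\tau^{2H-1}-1=(2H-1)(\tau-1)+O((\tau-1)^2)$. Integrate $\tau^{2H-1}-1$ over $\{L<uM<L'\}$, and use (9), (10) and the negligibility of $\{M>0,\tau\notin J\}$. Uniformly in $0\le L\le u$ and $L<L'\le\infty$, this gives

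$$\begin{aligned}&\int_L^{L'}\mathrm P_b(uM>x)\,dx-\mathrm P_b(L<uM<L')\\&\qquad=\frac{2H-1}{(1-H)u^2}\,\mathrm E_b(uM;\,L<uM<L')+O\big(e^{-L}u^{-2}+e^{-cu^2}\big).\end{aligned}\tag{11}$$

For $L=0$ and $L'=\infty$, the left side is $\mathrm E_b(uM)-1$. Together with (9) and the first identity in (10), this yields

$$|\mathrm E_J\zeta-1|+|\mathrm E_J\tau_J-1|+\mathrm E_J(\tau_J-1)^2\le Cu^{-2}.\tag{12}$$

*Step* 4. *Fluctuations of linear functionals.* Let $|k|_J=\max_{0\le i\le2}\max_J|k^{(i)}|$. For $K\in\mathcal H_J$ with $k\in C^2(J)$, put $\overline K=K-uk(1)$. We claim that

$$\|\overline K\|_n\le C_n|k|_J.\tag{13}$$

By homogeneity we may assume $|k|_J\le1$. Then $\|K\|\le C$ by Lemma 1(ii), and $k(t)\le k(1)+|t-1|$ on $J$. By (4) and (8),

$$\begin{aligned}\mathrm E(e^K;M_J>0)&=e^{\|K\|^2/2}\,\mathrm P\big(\max_J(U+k)>0\big)\\&\le C\sum_\pm\mathrm P\Big(\sup_{t\ge0}\,[U(t)\pm(t-1)]>-k(1)\Big)\le Cp(u)e^{uk(1)}.\end{aligned}$$

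The same bound applies to $-K$. Thus $\mathrm E_Je^{|\overline K|}\le C$, which proves (13).

*Step* 5. *The overshoot given the increments on $J$.* Let $\mathcal I$ be the $\sigma$-field generated by $B(t)-B(1)$, $t\in J$. Put $G=B(1)-\mathrm E(B(1)\mid\mathcal I)$ and $v=\mathrm EG^2$. By Lemma 1(ii), some $K$ has $k=1$ on $J$. This $K$ is orthogonal to the increments on $J$ but not to $B(1)$, so $v>0$. The constant $v$ depends only on $H$.

We can write $M_J=G-\Lambda$, where $\Lambda$ is $\mathcal I$-measurable and hence independent of $G$ under $\mathrm P$. In particular, $\mathrm P(M_J=0)=0$. Set $a=\Lambda/(uv)-1$. Under $\mathrm P_J$ and given $\mathcal I$, the variable $\zeta$ has density $f(x)e^{-x}$ on $(0,\infty)$, where

$$f(x)=\frac{e^{-ax-x^2/(2vu^2)}}{\int_0^\infty e^{-ay-y^2/(2vu^2)}e^{-y}\,dy}.$$

Suppose that $|a|\le1/8$. The numerator differs from $1-ax$ by at most $C(a^2+u^{-2})x^2e^{x/8}$. The denominator is thus $1-a+O(a^2+u^{-2})$, and it is bounded below by a positive constant. Therefore

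$$f(x)\le Ce^{x/8-x^2/(2vu^2)},\qquad |f(x)-1+a(x-1)|\le C(a^2+u^{-2})(1+x^2)e^{x/8}.\tag{14}$$

We next show that

$$\|a\|_n\le C_n/u,\qquad \|\mathrm E_J(\zeta\mid\mathcal I)-1\|_2\le C/u,\qquad |\mathrm E_Ja|\le Cu^{-2}.\tag{15}$$

The function associated with $G/v$ equals $1$ on $J$, so $\|G/v-u\|_n\le C_n$ by (13). Since $ua=(G/v-u)-\zeta/(uv)$, the first bound follows.

By (14), $\mathrm E_J(\zeta\mid\mathcal I)=1-a+O(a^2+u^{-2})$ on $\{|a|\le1/8\}$. The complementary event has $\mathrm P_J$-probability $O(u^{-8})$, and $a$ and $\zeta$ have bounded fourth moments. Hence $\|\mathrm E_J(\zeta\mid\mathcal I)-1+a\|_2\le Cu^{-2}$. This gives the second bound and, by (12), the third.

*Step* 6. *Means of linear functionals.* Let $K$ be as in Step 4. We claim that there are a constant $\gamma$ and an $\mathcal I$-measurable variable $m$ such that

$$\overline K=m+\gamma\zeta/u,\qquad |\gamma|\le C|k|_J,\qquad \|m\|_n\le C_n|k|_J,\qquad |\mathrm E_Jm|+|\mathrm E_J\overline K|\le C|k|_J/u.\tag{16}$$

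Write $K=\mathrm E(K\mid\mathcal I)+\gamma G$ with $\gamma=\mathrm E(KG)/v$, and substitute $G=\Lambda+\zeta/u$. The first three assertions follow from Lemma 1(ii) and (13).

For the last assertion, (4) gives

$$\mathrm E\big(\max_J(U+\eta k)\big)^+=\mathrm E\big(M_J^+e^{\eta K-\eta^2\|K\|^2/2}\big).$$

The maximum on the left is Lipschitz in $\eta$ with constant $|k|_J$. Because the maximizer $\tau_J$ is unique, its derivative at $\eta=0$ is $k(\tau_J)$. Differentiating both sides at $0$, we obtain $\mathrm E_J(\zeta K)=u\,\mathrm E_Jk(\tau_J)$. By Taylor's formula and (12),

$$\mathrm E_J(\zeta\overline K)=u\,\mathrm E_J\big(k(\tau_J)-k(1)\big)-uk(1)(\mathrm E_J\zeta-1)=O(|k|_J/u).$$

Consequently, by (15),

$$\mathrm E_Jm=\mathrm E_J(\zeta\overline K)-\frac\gamma u\,\mathrm E_J\zeta^2-\mathrm E_J\big[m\,(\mathrm E_J(\zeta\mid\mathcal I)-1)\big]=O(|k|_J/u).$$

The same bound then holds for $\mathrm E_J\overline K$.

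*Step* 7. *The joint law of the overshoot and the local input.* Let $0<\delta\le\delta_0$ and $\sigma=\delta^\beta+1/u$. Let $Q_\delta$ be the product of the standard exponential law and the law of standard fBM on $[-\delta,\delta]$. We prove that, for every Borel set $A\subset(0,\infty)\times C[-\delta,\delta]$,

$$\big|\mathrm P_b\big((uM,B^\circ)\in A\big)-Q_\delta(A)\big|\le C\big(\sigma^2Q_\delta(A)^{1/2}+\sigma^4\big).\tag{17}$$

By Step 2, it suffices to prove this for $(\zeta,B^\circ)$ under $\mathrm P_J$. The sets satisfying the inequality form a monotone class. We may therefore assume that $A$ involves the path at finitely many times only, provided that our constants do not depend on those times or on their number.

Let $K_1,\dots,K_N$ be an orthonormal basis of the span of the corresponding values of $B$, and put $\xi_j=K_j-uk_j(1)$. If $B(t)=\sum_jc_jK_j$, then $B^\circ(t)=\sum_jc_j\xi_j$. So we must compare the law of $(\zeta,\xi)$ with the product $Q$ of the standard exponential law and the standard Gaussian law on $\mathbb R^N$. Write $\|\cdot\|_Q$ for the norm of $L^2(Q)$, and $|\cdot|$ for the Euclidean norm.

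Apply (16) to each $\Pi_JK_j$, and collect the results into vectors $m$ and $\gamma$. Let $\Gamma$ be the covariance matrix of $(\Pi_JK_j)_j$ under $\mathrm P$. The event $\{M_J>0\}$ depends only on $B|_J$. Hence, under $\mathrm P_J$ and given $B|_J$, the vector $\xi$ is Gaussian with mean $m+\gamma\zeta/u$ and covariance $\mathrm{Id}-\Gamma$. By Lemma 1(ii)–(iii), (16) and Minkowski's inequality,

$$\operatorname{tr}\Gamma+|\gamma|^2\le C\delta^{2\beta},\qquad \mathrm E_J|m|^4\le\Big(\sum_j\|m_j\|_4^2\Big)^2\le C\sigma^4,\qquad |\mathrm E_Jm|\le C\delta^\beta/u\le C\sigma^2.\tag{18}$$

Decrease $\delta_0$ so that $\operatorname{tr}\Gamma\le1/2$ and $|\gamma|^2\le1/(2v)$.

Let $\phi_y(z)$ be the density, relative to the standard Gaussian law, of the Gaussian law with mean $y$ and covariance $\mathrm{Id}-\Gamma$. Diagonalizing $\Gamma$ gives

$$\|\phi_y\|_Q^2=\det(\mathrm{Id}-\Gamma^2)^{-1/2}\exp\big(y\cdot(\mathrm{Id}+\Gamma)^{-1}y\big)\le(1+C\sigma^4)e^{|y|^2}.$$

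The orthogonal projection of $\phi_y$ onto the affine functions of $z$ is $1+y\cdot z$. Therefore

$$\|\phi_y-1-y\cdot z\|_Q^2=\|\phi_y\|_Q^2-1-|y|^2\le C(|y|^4+\sigma^4)e^{|y|^2}.\tag{19}$$

Given $\mathcal I$, the density of $(\zeta,\xi)$ relative to $Q$ is $\rho(x,z)=f(x)\phi_{y(x)}(z)$, where $y(x)=m+\gamma x/u$. Decompose

$$\begin{aligned}\rho-1+a(x-1)-m\cdot z={}&f\,\big(\phi_{y(x)}-1-y(x)\cdot z\big)+f\,\frac xu\,\gamma\cdot z\\&+(f-1)\,m\cdot z+\big(f-1+a(x-1)\big).\end{aligned}$$

Consider the event $\Omega_0=\{|a|\le1/8,\ |m|\le1\}\in\mathcal I$. On it, $|y(x)|^2\le2+x^2/(vu^2)$, so (14) gives $f(x)^2e^{|y(x)|^2}\le Ce^{x/4}$. By (14) and (19), the four terms on the right have $L^2(Q)$ norms at most $C$ times

$$|m|^2+\sigma^2,\qquad \sigma^2,\qquad(|a|+u^{-2})|m|,\qquad a^2+u^{-2},$$

respectively. Thus, on $\Omega_0$,

$$\|\rho-1+a(x-1)-m\cdot z\|_Q\le C(a^2+|m|^2+\sigma^2).$$

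We now average over $\mathcal I$. By (15), (18) and Markov's inequality, $\mathrm P_J(\Omega_0^c)\le C\sigma^4$. The same two estimates and Cauchy–Schwarz give

$$|\mathrm E_J(a;\Omega_0)|+|\mathrm E_J(m;\Omega_0)|\le C\sigma^2 .$$

So the linear terms contribute only at second order, and $\|\mathrm E_J(\rho;\Omega_0)-1\|_Q\le C\sigma^2$. The law of $(\zeta,\xi)$ is the sum of the measure $\mathrm E_J(\rho;\Omega_0)\,dQ$ and a measure of mass $\mathrm P_J(\Omega_0^c)$. Cauchy–Schwarz now gives (17).

*Step* 8. *Proof of* (a), (c) *and* (d). Let $T\ge1$ and $\delta=\varepsilon T$. If $\delta>\delta_0$, then (a) and (d) hold trivially with a large $C$, so assume $\delta\le\delta_0$. By Step 1, on $\{M>0\}$ and outside a negligible event,

$$Y^b(t)=\frac{uM}{\kappa_2}-\theta\varepsilon^{-H}B^\circ(-\varepsilon t)-\kappa_1|t|^{2H}+g_b(t),\qquad|t|\le T.\tag{20}$$

If $(uM,B^\circ)$ had law $Q_\delta$, the right side would have the law of $Y+g_b$. Also $1/u\le C\delta^H$, so $\sigma\le C\delta^\beta$. Hence (17) proves (d).

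The distance between the laws of $Y+g_b$ and $Y$ on $[-T,T]$ is $2\Phi(D/2)-1$, where

$$D=[uq]_\delta=\theta\kappa_2\,\varepsilon^{2-2H}T^{2-H}\,\big[\delta^{-2}q(\delta\,\cdot)\big]_1 .$$

The functions $s\mapsto\delta^{-2}q(\delta s)$ are bounded in $C^2[-1,1]$, and they converge there to $\frac12H(2H-1)s^2$ as $\delta\to0$. By Lemma 1(i), $D\le C\varepsilon^{2-2H}T^{2-H}$. Since $\delta^{2\beta}\le\varepsilon^{2H}T^{2H}+\varepsilon^{2-2H}T^{2-H}$, part (a) follows from (d).

In (c), suppose first that $0<\lambda<\infty$. Then $T_b\to\infty$ and $\delta^{2-H}\sim\lambda\varepsilon^H\to0$. So $\widetilde\Delta(b,T_b)\to0$ and $D/2\to\kappa_3\lambda$, which proves the claim. The cases $\lambda=0$ and $\lambda=\infty$ follow because $\Delta(b,T)$ is nondecreasing in $T$.

We record a refinement for the proof of Theorem 2. If $1\le T\le\varepsilon^{-\beta}$, then $\delta\le\delta_0$ for large $b$, and $D\le C\varepsilon^{2\beta}T^2\le C$. By (5), for Borel $A\subset C[-T,T]$,

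$$|\mathrm P(Y+g_b\in A)-\mathrm P(Y\in A)|\le CD\,\mathrm P(Y\in A)^{1/2}.$$

In particular, $\mathrm P(Y+g_b\in A)\le C\,\mathrm P(Y\in A)^{1/2}$. Combining these bounds with (17) and (20) gives

$$|\mathrm P_b(Y^b\in A)-\mathrm P(Y\in A)|\le CT^2\big(\varepsilon^{2\beta}\,\mathrm P(Y\in A)^{1/4}+\varepsilon^{4\beta}\big).\tag{21}$$

The upper bound in (b) follows from (a) and monotonicity in $T$. The last two steps prove the lower bound.

*Step* 9. *The lower bound for $H>1/2$.* Fix $T>0$ and let $\delta=\varepsilon T$. In this step constants may depend on $T$. Put

$$\Xi(y)=\frac{y(T)+y(-T)-2y(0)+2\kappa_1T^{2H}}{\theta T^H\sqrt{4-4^H}},\qquad K=-\frac{B(\delta)+B(-\delta)}{\delta^H\sqrt{4-4^H}}.$$

Then $\|K\|=1$, and $\Xi(Y)$ is standard normal, so $\mathrm E\sin\Xi(Y)=0$. When (20) holds,

$$\Xi(Y^b)=K-uk(1)+e_b,\qquad e_b=\frac{g_b(T)+g_b(-T)}{\theta T^H\sqrt{4-4^H}}\asymp\varepsilon^{2-2H}.$$

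Let $K'=\Pi_JK-uk(1)$. Conditioning on $B|_J$ gives

$$\mathrm E_b\sin\Xi(Y^b)=e^{-(1-\|\Pi_JK\|^2)/2}\,\mathrm E_J\sin(e_b+K')+O(e^{-cu^2}).$$

By Lemma 1(iii), $|k|_J\le C\varepsilon^{1-H}$. Hence (13) and (16) give

$$|\mathrm E_J\sin(e_b+K')-e_b|\le|\mathrm E_JK'|+\tfrac16\mathrm E_J|e_b+K'|^3\le C(\varepsilon+\varepsilon^{3-3H}).$$

Since $H>1/2$, the right side is $o(\varepsilon^{2-2H})$. Therefore $2\Delta(b,T)\ge|\mathrm E_b\sin\Xi(Y^b)|\ge c\,\varepsilon^{2-2H}$.

*Step* 10. *The lower bound for $H<1/2$.* Take $L'=L+1$ in (11), with $L$ fixed. The left side would vanish if $uM=\kappa_2Y^b(0)$ were standard exponential, so its absolute value is at most $2\Delta(b,T)$. By (a), $\mathrm P_b(L<uM<L+1)\to e^{-L}(1-e^{-1})$. It follows that

$$\liminf_{b\to\infty}2u^2\Delta(b,T)\ge e^{-L}\Big(\frac{1-2H}{1-H}(1-e^{-1})L-C\Big),$$

where $C$ does not depend on $L$. The right side is positive for large $L$, and $u^{-2}\asymp\varepsilon^{2H}$. This completes the proof of (b). □

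PROOF OF THEOREM 2. Choose a continuous $\chi$ with $\mathbf 1_{[-1/2,1/2]}\le\chi\le\mathbf 1_{[-1,1]}$. Put $F_j(y)=F\big(y^+\chi(2^{-j}\,\cdot)\big)$ for $j\ge0$, and $F_{-1}=0$.

The difference $F_j-F_{j-1}$ depends only on the restriction of $y$ to $[-2^j,2^j]$, and is bounded by $C_n2^{jn}$. For $j\ge1$ it vanishes unless $\operatorname{rad}(y^+)>2^{j-2}$. By Lemma 2, the set where it is nonzero has probability at most $C\exp(-c2^{2Hj})$ under the law of $Y$.

Let $N$ be the integer with $2^N\le\varepsilon^{-\beta/(n+2)}<2^{N+1}$. Apply (21) to the level sets of the positive and negative parts of $F_j-F_{j-1}$, and sum over $j$. This gives

$$|\mathrm E_bF_N(Y^b)-\mathrm EF_N(Y)|\le C_n\sum_{j=0}^N2^{j(n+2)}\big(\varepsilon^{2\beta}e^{-c2^{2Hj}}+\varepsilon^{4\beta}\big)\le C_n\varepsilon^{2\beta}.$$

By Step 1, $F_N(Y^b)=F_N(\mathcal C^b)$ on $\{M>0\}$ outside a negligible event. By Lemma 2 and Markov's inequality,

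$$\mathrm E_b|F_N(\mathcal C^b)-F(\mathcal C^b)|\le2\,\mathrm E_b\big((1+\operatorname{rad}\mathcal C^b)^n;\ \operatorname{rad}\mathcal C^b>2^{N-1}\big)\le C_n2^{-2N(n+2)}\le C_n\varepsilon^{2\beta}.$$

The same bound holds for $\mathrm E|F_N(Y)-F(Y^+)|$. □

PROOF OF THEOREM 4. For $\nu>0$, let $S=S(\nu)=\sup_{t\ge0}(B(t)-\nu t)$. In this proof $\tau$ denotes its maximizer. When $\nu=\mu/\theta$, the pair $(\theta S,\tau)$ has the law of $(W(0),|\tau_L|)$.

Let $k$ be continuous with at most linear growth. The function $\eta\mapsto\sup_{t\geq0}(B(t)-\nu t+\eta k(t))$ is convex and finite near $0$. Its maximizers stay in a compact set for small $\eta$, and converge to $\tau$ as $\eta\to0$. Its derivative at $0$ is therefore $k(\tau)$. By convexity, its difference quotients near $0$ are bounded by a constant times $1+S(\nu/2)$, which is integrable. This justifies the differentiations of suprema under the expectation below.

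By self-similarity, $S(\nu)$ has the law of $\nu^{-H/(1-H)}S(1)$. Let $\Psi$ have a bounded continuous derivative. Differentiating $\mathrm E\Psi(S(\nu))$ in $\nu$ in these two representations gives

$$\mathrm E\big(\Psi'(S)\tau\big)=\frac{H}{(1-H)\nu}\,\mathrm E\big(\Psi'(S)S\big).$$

This proves (2).

For (3), let $\varphi$ be smooth with compact support in $(x_0,\infty)$, where $x_0>0$. Define $\Psi$ by $\Psi''=\varphi$ and $\Psi=0$ on $(-\infty,x_0]$, so that $\Psi'$ is bounded. For $0<s<1$ put $K=-B(-s)$. Then

$$\|K\|^2=s^{2H},\qquad k(t)=\tfrac12\big((t+s)^{2H}-t^{2H}-s^{2H}\big)\quad(t\ge0).$$

Let $\mathcal N$ be a standard normal variable independent of $B$, and set

$$S_r=S+r(K-\nu s)+\sqrt{r(1-r)}\,s^H\mathcal N,\qquad0\le r\le1 .$$

By stationarity of increments, $S_1$ has the law of $S'=\sup_{t\ge s}(B(t)-\nu t)$. The values $\Psi(S)$ and $\Psi(S')$ can differ only if $x_0<S\le\sup_{[0,s]}B$, and then they differ by at most a constant times $\sup_{[0,s]}B$. Hence (22) gives

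$$\mathrm E\Psi(S_1)-\mathrm E\Psi(S_0)=o(s),\qquad s\downarrow0 .$$

Replacing $B$ by $B+\eta k$ increases $K$ by $\eta s^{2H}$. Differentiating (4) in $\eta$, and integrating by parts in $\mathcal N$, we get

$$\mathrm E\big(K\Psi'(S_r)\big)=\mathrm E\big(\varphi(S_r)(k(\tau)+rs^{2H})\big),\qquad\mathrm E\big(\mathcal N\Psi'(S_r)\big)=\sqrt{r(1-r)}\,s^H\,\mathrm E\varphi(S_r).$$

In the derivative of $\mathrm E\Psi(S_r)$ with respect to $r$, the term $s^{2H}\mathrm E\varphi(S_r)$ thus has coefficient $-\frac12+r+\frac{1-2r}2=0$. What remains, for $0<r<1$, is

$$\frac{d}{dr}\mathrm E\Psi(S_r)=\tfrac12\,\mathrm E\big[\varphi(S_r)\big((\tau+s)^{2H}-\tau^{2H}\big)\big]-\nu s\,\mathrm E\Psi'(S_r).$$

Integrate over $r$, divide by $s$, and let $s\downarrow0$. We split the first expectation in two.

On $\{S>x_0/2\}$ we use dominated convergence. There $((\tau+s)^{2H}-\tau^{2H})/s\le2(\tau^{-1}+\tau+1)$, which is integrable on this event by the remark after Lemma 3.

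On $\{S\le x_0/2\}$, the factor $\varphi(S_r)$ vanishes unless $|K|+\nu s+s^H|\mathcal N|\ge x_0/2$. This event has probability $o(s^n)$ for every $n$, and $(\tau+s)^{2H}-\tau^{2H}\le(1+\tau)^2$. By Cauchy–Schwarz, this part is $o(s)$.

We conclude that

$$H\,\mathrm E\big(\varphi(S)\tau^{2H-1}\big)=\nu\,\mathrm E\Psi'(S)=\nu\int_0^\infty\varphi(x)\,\mathrm P(S>x)\,dx .$$

Since $\varphi$ is arbitrary, rescaling by $\theta$ gives (3). □

LEMMA 1. (i) *If $f\in C^2[-1,1]$ and $f(0)=0$, then $[f]_1\le C\|f\|_{C^2[-1,1]}$.*

(ii) *For each $f\in C^2(J)$ there is exactly one $K\in\mathcal H_J$ with $k=f$ on $J$, and $\|K\|\le C|f|_J$.*

(iii) *Let $0<\delta\le1/4$, and let $K_1,\dots,K_N$ be orthonormal in $\mathcal H_{[-\delta,\delta]}$. Then $k_j\in C^2(J)$ and $\sum_j|k_j|_J^2\le C\delta^{2\beta}$, with $C$ independent of $N$.*

PROOF. The covariance of fBM has the spectral representation

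$$R(s,t)=c_H\int(e^{is\omega}-1)(e^{-it\omega}-1)|\omega|^{-2H-1}\,d\omega .$$

If $f\in C^2(\mathbb R)$ has support in $[-2,2]$ and $f(0)=0$, then $f(t)=(2\pi)^{-1}\int(e^{it\omega}-1)\hat f(\omega)\,d\omega$. So $f$ is the function associated with some $K$ satisfying

$$\|K\|^2\le C\int|\hat f(\omega)|^2|\omega|^{2H+1}d\omega\le C\int\big(f^2+(f'')^2\big)\le C\|f\|_{C^2}^2 .$$

The functions in (i) and (ii) extend to functions of this kind with comparable $C^2$ norms. This proves (i). Projecting $K$ onto $\mathcal H_J$ gives existence and the bound in (ii). Uniqueness holds because the variables $B(t)$, $t\in J$, span $\mathcal H_J$.

For (iii), put $\pi(t)=\Pi_{[-\delta,\delta]}B(t)$ for $t\in J$. On $[-\delta,\delta]$ its associated function is

$$R(s,t)=\tfrac12|s|^{2H}+h(s,t),\qquad h(s,t)=\tfrac12\big(t^{2H}-(t-s)^{2H}\big).$$

On $[-1,1]$ we have $|s|^{2H}=2R(s,2)-2h(s,2)$. So $[\,|s|^{2H}]_1<\infty$ by (i), and $[\,|s|^{2H}]_\delta=C\delta^H$ by scaling.

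The function $h$ is smooth near $[-1/4,1/4]\times J$ and vanishes at $s=0$. By (i) and scaling, $t\mapsto h(\cdot,t)$ is three times continuously differentiable in the norm $[\,\cdot\,]_\delta$, with $[\partial_t^ih(\cdot,t)]_\delta\le C\delta^{1-H}$ for $0\le i\le3$. Hence $\|\pi^{(i)}(t)\|\le C\delta^\beta$ on $J$ for $0\le i\le3$.

Since $k_j(t)=\mathrm E(K_j\pi(t))$, the one-dimensional Sobolev inequality and Bessel's inequality give

$$\sum_j|k_j|_J^2\le C\sum_{i=0}^3\int_J\sum_jk_j^{(i)}(t)^2\,dt\le C\sum_{i=0}^3\int_J\|\pi^{(i)}(t)\|^2\,dt\le C\delta^{2\beta}.\qquad\square$$

LEMMA 2. *For $T>0$, $\mathrm P(\operatorname{rad}Y^+>T)\le C\exp(-cT^{2H})$. For every $n$ and all large $b$, $\mathrm E_b(\operatorname{rad}\mathcal C^b)^n\le C_n$.*

PROOF. If $Y(t)>0$ for some $T\le|t|\le2T$, then $Y(0)+\theta\sup_{|t|\le2T}|Z(t)|>\kappa_1T^{2H}$. By (22), this has probability at most $C\exp(-cT^{2H})$. Summing over dyadic multiples of $T$ proves the first claim for $T\geq1$, and for $T<1$ it is trivial.

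For the second claim we use the notation of the proof of Theorem 1, and treat distant, intermediate and nearby times in turn.

*Distant times.* Let $\ell=\max(|\tau_L|,\tau_R)/t^*$. If $\tau_R>t^*s$, then the age of the busy period at time $t^*s$ is at least $t^*s$. By stationarity and (23),

$$\mathrm P(\ell>s)\le2\,\mathrm P(\tau\ge s)\le C\exp(-cu^2s^{2-2H}).$$

So $\ell$ has bounded moments, and $\{\ell>s_0\}$ is negligible for a large constant $s_0$.

*Intermediate times.* We have $w(s)=\sup_{t\ge0}[B(t-s)-B(-s)-u(1-H+Ht)]$. Suppose that $M>0$ and that $w(s)>0$ for some $\delta_0\le|s|\le s_0$. Then the centered Gaussian field

$$\frac{B(t)}{1-H+Ht}+\frac{B(t'-s)-B(-s)}{1-H+Ht'},\qquad t,t'\ge0,\quad\delta_0\le|s|\le s_0,$$

exceeds $2u$ somewhere. This field is a.s. bounded, because $B(t)/t\to0$.

The standard deviation $t^H/(1-H+Ht)$ is at most $1$, equals $1$ only at $t=1$, and vanishes at infinity. At $t=t'=1$ the two summands have correlation less than $1$, since $s\ne0$. By compactness, the supremum of the variance of the field is less than $4$. Lemma 3 then shows that the event is negligible.

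It follows that $\{M>0,\ \operatorname{rad}\mathcal C^b>\delta_0/\varepsilon\}$ is negligible. Since $\operatorname{rad}\mathcal C^b\le\ell/\varepsilon$, this event contributes $o(1)$ to each conditional moment.

*Nearby times.* For $s,t\in[-\delta_0,\delta_0]$ and $K=B(t)-B(s)$, write

$$B^\circ(t)-B^\circ(s)=(K-\Pi_JK)+(\Pi_JK-uk(1)).$$

Under $\mathrm P_J$, the first term is centered Gaussian with variance at most $\|K\|^2$. By (13) and Lemma 1(iii), the second has $L^n$ norm at most $C_n\|K\|$. Thus $\|B^\circ(t)-B^\circ(s)\|_n\le C_n|t-s|^H$ for every $n$. Kolmogorov's continuity estimate, applied to $\delta^{-H}B^\circ(\delta\,\cdot)$ with $n>1/H$, gives

$$\Big\|\sup_{|s|\le\delta}|B^\circ(s)|\Big\|_n\le C_n\delta^H,\qquad\delta\le\delta_0 .$$

We may assume that $\delta_0$ was chosen so that $q(s)\le|s|^{2H}/4$ for $|s|\le\delta_0$. Let $1\le T\le\delta_0/\varepsilon$ and $\delta=\varepsilon T$. If $T/2<\operatorname{rad}\mathcal C^b\le T$, then (6) forces

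$$M+\sup_{|s|\le\delta}|B^\circ(s)|\ge u\delta^{2H}/16 .$$

Since $\|M_J\|_n\le C_n/u\le C_n\delta^H$, Markov's inequality and Step 2 yield

$$\mathrm P_b(T/2<\operatorname{rad}\mathcal C^b\le T)\le C_n(u\delta^H)^{-n}+Ce^{-cu^2}\le C_nT^{-Hn}.$$

As $n$ is arbitrarily large, summing over the values $T=2^{-j}\delta_0/\varepsilon\geq1$ completes the proof. □

The last lemma is Borell's inequality, in the form given by Adler [1], Theorem 2.1.

LEMMA 3. *Let $\mathcal X$ be a separable centered Gaussian process with a.s. bounded paths, and let $\sigma_*^2$ be the supremum of its variances. Then $\mathrm E\sup\mathcal X<\infty$ and, for $x>\mathrm E\sup\mathcal X$,*
$$\mathrm P(\sup\mathcal X>x)\le2\exp\big(-(x-\mathrm E\sup\mathcal X)^2/(2\sigma_*^2)\big).$$

*Remark.* Apply the lemma to $\pm B$ on $[-1,1]$ and to $B(s)/s$ on $[1,\infty)$. By self-similarity, for all $t,x,\nu>0$,

$$\mathrm P\Big(\sup_{|s|\le t}|B(s)|\ge x\Big)\le C\exp(-cx^2t^{-2H}),\tag{22}$$

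$$\mathrm P\big(B(s)\ge\nu s\text{ for some }s\ge t\big)\le C\exp(-c\nu^2t^{2-2H}).\tag{23}$$

Let $S$ and $\tau$ be the maximum and the maximizer of $B(s)-\nu s$ on $[0,\infty)$. Then (23) bounds $\mathrm P(\tau\ge t)$, and (22) bounds $\mathrm P(\tau\le t,\,S>x)$. Hence $\tau$, $S$ and $\tau^{-1}\mathbf 1\{S>x\}$ have moments of all orders, uniformly for $\nu$ and $x$ bounded away from zero. For Step 1, take $\nu=Hu$ and $x=(1-H)u$, so that $M=S-x$. (Localization of the first passage time near $t^*$, related to Step 2, goes back to Dieker [8]; see [2], Theorem 3.)

TABLE 1

| Symbol | Meaning |
|---|---|
| $\varepsilon,\ u,\ \beta$ | $b^{2-1/H}/t^*$, $\ \theta\kappa_2\varepsilon^{-H}$, $\ \min(H,1-H)$ |
| $U(t)$ | $B(t)-u(1-H+Ht)$ |
| $M,\ \tau$ | maximum and maximizer of $U$ on $[0,\infty)$ |
| $M_J,\ \tau_J,\ \zeta$ | the same on $J=[1/2,3/2]$, and $\zeta=uM_J$ |
| $\mathrm P_b,\ \mathrm P_J$ | $\mathrm P$ conditioned on $M>0$ and on $M_J>0$ |
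| $B^\circ$ | $B-uR(\cdot,1)$ |
| $k,\ \overline K$ | $k(t)=\mathrm E(KB(t))$, $\ \overline K=K-uk(1)$ |
| $[f]_\delta$ | Cameron–Martin norm on $[-\delta,\delta]$ |
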